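# A short proof of Koschorke's coincidence theorem for torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koschorke determined the minimum numbers of coincidence points and of coincidence components, and the Nielsen and Reidemeister numbers, for all fibrewise maps between linear torus bundles over a sphere or a point. We give a short proof of the whole theorem. All lower bounds follow from one lemma on bounded perturbations of a proper section. All upper bounds come from explicit maps. In the hardest case the map is built from a 2-colouring of the cycles of a permutation, and odd orbits matter because odd cycles are not bipartite.

## 1. The theorem

### 1.1 The invariants

Let $B$ be the circle or a closed simply connected smooth manifold, such as a point or $S^b$ with $b\ge2$. Let $M,N\to B$ be linear torus bundles, with fibres $T^m,T^n$ ($m,n\ge0$) and structure groups $GL(m,\mathbb Z)$, $GL(n,\mathbb Z)$. Put $d=m+\dim B-n$. Maps $M\to N$ and their homotopies are always fibrewise. Homology has coefficients in $\mathbb Z_2$.

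For $f_1,f_2:M\to N$, let $\mathrm{MC}_B$ and $\mathrm{MCC}_B$ be the least numbers of points and of path components in the coincidence set of a pair homotopic to $(f_1,f_2)$. Let $E_B(f_1,f_2)$ be the space of pairs $(z,\theta)$, where $z\in M$ and $\theta$ is a path from $f_1(z)$ to $f_2(z)$ in a fibre of $N$. Its set of path components is the Reidemeister set $\mathrm R_B$.

A pair is *transverse* if it is smooth and transverse to the diagonal of $N\times_BN$. Its coincidence set is then a closed $d$-manifold, which maps to $E_B$ by constant paths. Let $C_Q$ be the part that lands in the component $Q$. One calls $Q$ *essential* if $C_Q\to Q$, with its stable normal data, is nonzero in normal bordism. The Nielsen number $\mathrm N_B$ counts the essential components. We need only two formal properties of this definition.

* **(N1)** If $C_Q$ is empty, then $Q$ is inessential. If $[C_Q]\neq0$ in $H_d(Q)$, then $Q$ is essential, since a nullbordant manifold is nullhomologous.
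* **(N2)** A homotopy of pairs induces a homotopy equivalence of the spaces $E_B$ that preserves the bordism classes [GK, §§1, 3, 4]. Thus essentiality and $[C_Q]$ are defined for all pairs and are homotopy invariant.

### 1.2 The algebraic data

If $B$ is simply connected, put $J=B$. The structure groups are discrete, so $M=T^m\times J$ and $N=T^n\times J$. If $B=S^1$, put $J=[0,1]$. Then $M$ and $N$ arise from these products by gluings
$$(x,1)\sim(A_Mx,0),\qquad (y,1)\sim(Ay,0),$$
with $A_M\in GL(m,\mathbb Z)$ and $A\in GL(n,\mathbb Z)$.

Since $\mathbb R^m\times J$ is simply connected, the fibrewise difference $f=f_1-f_2$ lifts to a map $F:\mathbb R^m\times J\to\mathbb R^n$. Continuous integer-valued functions on connected spaces are constant. So there are an integer matrix $L$ and, over the circle, a vector $v\in\mathbb Z^n$ such that
$$F(x+j,t)=F(x,t)+Lj\qquad(j\in\mathbb Z^m),\tag{1}$$
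$$F(A_Mx,0)=\beta(F(x,1)),\qquad\text{where }\beta(y)=A(y-v).\tag{2}$$
*When $B$ is simply connected, we put $\beta=\mathrm{id}$ and ignore (2) and all other gluing conditions.*

Equations (1) and (2) give $LA_M=AL$. Hence $\beta$ permutes
$$G=\mathbb Z^n/L\mathbb Z^m.$$
The pair $(G,\beta)$ represents Koschorke's *Reidemeister invariant*. Replacing $F$ by $F+w$, with $w\in\mathbb Z^n$, replaces $v$ by $v+w-A^{-1}w$. So $v$ may be chosen freely in its class modulo $(A-1)\mathbb Z^n$.

Put $U=L\mathbb R^m$ and $r=\operatorname{rank}G=n-\dim U$. Let $K=(U\cap\mathbb Z^n)/L\mathbb Z^m$ be the finite torsion subgroup of $G$.

If $B=S^1$ and $r=1$, choose a linear form $\lambda$ on $\mathbb R^n$ with kernel $U$ and $\lambda(\mathbb Z^n)=\mathbb Z$. Then $\lambda A=a\lambda$ with $a=\pm1$. Writing $s=\lambda(v)$, we have
$$\lambda(\beta y)=a(\lambda(y)-s).\tag{3}$$
The values of $\lambda$ divide $G$ into *levels*, indexed by $\mathbb Z$, each with $|K|$ elements.

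### 1.3 Statement

Call an orbit of $\beta$ on $G$ **marked** if one of the following holds:

* $r=0$;
* $B=S^1$, $r=1$, $a=1$, and the orbit is infinite;
* $B=S^1$, $r=1$, $a=-1$, and the orbit has odd length.

Let $\nu$ be the number of marked orbits.

**Theorem** (Koschorke [K]).

**(a)** The components $Q$ of $E_B(f_1,f_2)$ correspond bijectively to the orbits of $\beta$ on $G$, and
$$Q\text{ is essential}\iff[C_Q]\ne0\text{ in }H_d(Q)\iff\text{its orbit is marked}.$$

**(b)** $\mathrm{MCC}_B=\mathrm N_B=\nu$. Moreover $\mathrm{MC}_B=\nu$ if $\nu=0$ or $d=0$, and $\mathrm{MC}_B=\infty$ otherwise.

**(c)** The values are as follows. Here $u_1,\dots,u_n$, respectively $w_1,\dots,w_{n-1}$, generate $L\mathbb Z^m$.

| Case | $\nu$ | $\#\mathrm R_B$ |
|---|---|---|
| $B$ simply connected | $\lvert\det(u_1,\dots,u_n)\rvert$ | $\nu$ if $r=0$, otherwise $\infty$ |
| $S^1$, $r=0$ | number of orbits in $G$ | $\nu$ |
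| $S^1$, $r=1$, $a=1$ | $\lvert\det(v,w_1,\dots,w_{n-1})\rvert$ | $\nu$ if $v\notin U$, otherwise $\infty$ |
| $S^1$, $r=1$, $a=-1$, $s$ odd | $0$ | $\infty$ |
| $S^1$, $r=1$, $a=-1$, $s$ even | number of odd orbits in $K$, with $v$ chosen in $U$ (which is possible) | $\infty$ |
| $S^1$, $r\ge2$ | $0$ | number of orbits in $G$ |

**(d)** Let $\nu_{\rm odd},\nu_{\rm even},\nu_\infty$ count the orbits of odd, even and infinite length. Let a prime replace the value $\infty$ by $0$. Then
$$\nu=\begin{cases}\nu'_{\rm odd}+\nu'_{\rm even}+\nu_\infty&\text{if }r\le\operatorname{rank}\pi_1B,\\0&\text{otherwise.}\end{cases}$$
In particular, for given $B$, the number $\mathrm{MC}_B$ depends only on $(G,\beta)$ and $m-n$.

This contains all four general theorems of [K, §1]: the theorem on minimum numbers, the case list over the circle, the formula in terms of the Reidemeister invariant, and the homological criterion. Allowing every simply connected base costs nothing, here or in [K, §3].

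### 1.4 Previous work and what is new

For self-maps of a torus, the determinant formula for the Nielsen number is classical [BBPT]. For $T^2$-bundles over the circle, Gonçalves, Penteado and Vieira [GPV] decided when fixed points can be removed, and Vieira [V] did so for coincidences. Gonçalves and Koschorke [GK] defined $\mathrm N_B$ and treated $m=n=1$ over the circle. The only proof of the full theorem that I know is the one in [K, §§2–6]. The companion paper [K′] quotes the result from there.

From [K] I take the covering-space model of $E_B$, the fibrewise affine maps, and the idea of detecting essential classes in mod 2 homology, using the mapping torus sequence when $r=1$. No result of [K] is assumed. The new contribution is the proof, which is simpler in three ways.

1. The whole homotopy class is treated as a family of bounded perturbations of one proper section on one fixed manifold. Lemma 1 then gives every lower bound. In [K], the number $\mathrm{MC}_B$ alone is treated by separate arguments in §§2, 3, 4 and 6.
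2. The case $r=0$ is settled over all bases by a one-line retraction. This replaces the deformation-retraction theorems of [K, §§2, 4] and the separate treatment of higher spheres.
3. In the hardest case, $r=1$ and $a=-1$, [K, §6] pushes the map into a hypersurface, makes it transverse, and then cancels components in pairs along embedded bordisms. Here the single formula (6) gives an optimal map directly, for both parities of $s$.

Beyond covering spaces, we use only the smooth approximation and transversality theorems [Hi, Chs. 2–3] and the homology sequence of a mapping torus [Ha, Example 2.48]. Properties (N1) and (N2) are not needed to compute the minimum numbers.

## 2. Coincidences as zeros of a proper section

Fix $L$ and $v$. Call a continuous map $F:\mathbb R^m\times J\to\mathbb R^n$ **admissible** if it satisfies (1) and (2). It then induces a map $\bar F:M\to N$.

The admissible maps form a convex set, and $L$ and $v$ stay constant along a lifted homotopy. So the maps $\bar F$ are exactly the maps homotopic to $f$. Subtracting the second map of a pair from both maps changes neither the coincidence set nor, up to homeomorphism, $E_B$. Hence $\mathrm{MC}_B$ and $\mathrm{MCC}_B$ are the minima over the pairs $(\bar F,0)$ with $F$ admissible.

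Let $X$ be the quotient of $\mathbb R^m\times J\times\mathbb Z^n$ by
$$(x,t,u)\sim(x+j,t,u+Lj)\quad(j\in\mathbb Z^m),\qquad(x,1,u)\sim(A_Mx,0,\beta u).$$
Forgetting $u$ makes $X$ a covering space of $M$, and hence a smooth manifold of dimension $n+d$.

**The components of $X$.** The first relation alone produces one connected *block* $Y\times J$ for each $g\in G$, where
$$Y=\mathbb R^m/(\mathbb Z^m\cap\ker L).$$
The block consists of the points $[x,t,u]$, with $u$ a fixed representative of $g$. The second relation glues the top of block $g$ homeomorphically to the bottom of block $\beta g$. So *the components of $X$ correspond to the orbits of $\beta$*. Over the circle, each component is $Y\times\mathbb R$ or a mapping torus of $Y$. Call a component marked if its orbit is marked.

**The section.** Let $V\to B$ be the vector bundle $\mathbb R^n\times J$, glued by $A$, with any Euclidean metric. Let $\exp:V\to N$ be the covering map that reduces modulo $\mathbb Z^n$. For admissible $F$, equations (1) and (2) show that
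$$\sigma_F[x,t,u]=F(x,t)-u$$
is a well-defined section of the pullback of $V$ to $X$. Over a point $z\in M$, its values run exactly once through $\exp^{-1}(\bar F(z))$. So it gives an isomorphism of covering spaces
$$X\cong\{(z,w)\in M\times V:\ \exp w=\bar F(z)\}.\tag{4}$$
We record three facts.

* **(X1)** The function $|\sigma_F|$ is proper, and its zero set $Z(F)$ projects homeomorphically onto the coincidence set of $(\bar F,0)$. This follows from (4) and the compactness of $M$. As $\exp$ is a local diffeomorphism, the pair is transverse exactly when $\sigma_F$ is smooth and transverse to zero.
* **(X2)** For admissible $F$ and $F'$, the section $\sigma_{F'}-\sigma_F$ is bounded. Indeed it does not depend on $u$, so it is pulled back from $M$.
* **(X3)** $X$ is a deformation retract of $E_B(\bar F,0)$, with $Z(F)$ corresponding to the constant paths. To see this, lift each path to a path in a fibre of $V$ ending at $0$, and straighten it linearly, keeping its endpoints fixed. The straight paths form the space (4). This construction is continuous in $F$, so the labelling of components by orbits is compatible with homotopies.

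For a component $Q$ of $X$, write $Z_Q(F)=Z(F)\cap Q$.

**Lemma 1.** *Let $F$ be admissible, with $\sigma_F$ smooth and transverse to zero, and suppose that $[Z_Q(F)]\ne0$ in $H_d(Q)$. Then for every admissible $F'$ the set $Z_Q(F')$ is nonempty, and it is infinite if $d>0$.*

*Proof.* Suppose $Z_Q(F')$ is finite, possibly empty. Let $D\subset Q$ be a union of disjoint open balls, one around each of its points. By properness, $|\sigma_{F'}|\ge\varepsilon$ on $Q\setminus D$ for some $\varepsilon>0$. Choose a smooth section $\tau$ over $Q$, transverse to zero, with $|\tau-\sigma_{F'}|<\varepsilon$. Its zeros lie in $D$.

By (X2), the linear homotopy from $\sigma_F$ to $\tau$ stays within a bounded distance of $\sigma_F$. Make it transverse to zero by a bounded perturbation that fixes its ends. Since $|\sigma_F|$ is proper, the zero set of this homotopy is a *compact* bordism in $Q\times[0,1]$ from $Z_Q(F)$ to $\tau^{-1}(0)$. So the nonzero class $[Z_Q(F)]$ comes from $H_d(D)$. This forces $D\neq\emptyset$ and $d=0$. ∎

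## 3. An optimal map

**Proposition 2.** *There is an admissible $F$, with $\sigma_F$ smooth and transverse to zero, such that:*

* *for unmarked $Q$, the set $Z_Q(F)$ is empty;*
* *for marked $Q$, it is connected and nonzero in $H_d(Q)$.*

*Proof.* Since $LA_M=AL$, every smooth $c:J\to\mathbb R^n$ with $c(0)=\beta c(1)$ gives an admissible map
$$F(x,t)=Lx+c(t).\tag{5}$$
These maps suffice in three of the four cases below.

Over the circle, our formulas are smooth on $\mathbb R^m\times[0,1]$ but may have a corner along the gluing fibre. To remove it, replace $t$ by $\psi(t)$, where $\psi$ is a smooth homeomorphism of $[0,1]$ with $\psi'>0$ in the interior and all derivatives zero at the ends. This moves the zero set by a homeomorphism of each $Q$. It preserves transversality, because in each case either $\partial F/\partial x$ is onto or there are no zeros with $t\in\{0,1\}$.

**Case 1: $r=0$.** All components are marked. Take any map (5). Since $L$ is onto, $\sigma_F$ is transverse to zero. Let $P$ be a real right inverse of $L$. Put $P_t=(1-t)P+tA_M^{-1}PA$ over the circle, and $P_t=P$ otherwise. Then $LP_t=1$ and $A_MP_1=P_0A$. Hence
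$$[x,t,u]\longmapsto[\,x-P_t(F(x,t)-u),\ t,\ u\,]$$
is a well-defined retraction of each $Q$ onto $Z_Q(F)$. So the closed manifold $Z_Q(F)$ is nonempty and connected, and its homology injects into that of $Q$.

**Case 2: $r>\operatorname{rank}\pi_1B$.** No component is marked. The open set
$$W=\mathbb R^n\setminus(U+\mathbb Z^n)\cong U\times(\mathbb R^r\setminus\mathbb Z^r)$$
is nonempty and $\beta$-invariant, and it is connected if $r\ge2$. Pick $p\in W$. If $B$ is simply connected, let $c\equiv p$. If $B=S^1$, let $c$ be a smooth path in $W$ from $p$ to $\beta^{-1}p$. Then (5) takes no value in $\mathbb Z^n$, so $Z(F)=\emptyset$.

**Cores.** In the two remaining cases $B=S^1$ and $r=1$. Then $\ker L$ is a rational subspace of dimension $d$, so $Y\cong T^d\times\mathbb R^{m-d}$. Call the image of a translate of $\ker L$ in a slice $Y\times\{t\}$ of a block a *core*. A core is a $d$-torus, and it generates $H_d(Y)=\mathbb Z_2$.

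*Every core in $Q$ is nonzero in $H_d(Q)$.* This is clear if $Q=Y\times\mathbb R$. If $Q$ is the mapping torus of a homeomorphism $\phi$ of $Y$, there is an exact sequence
$$H_d(Y)\xrightarrow{\,1-\phi_*\,}H_d(Y)\longrightarrow H_d(Q),$$
and $\phi_*=1$ because $\mathbb Z_2$ has no other automorphism.

It therefore suffices to find $F$ whose zeros are transverse and consist of exactly one core in each marked component.

**Case 3: $B=S^1$, $r=1$, $a=1$.** Take (5) with $c(t)=(1-t)p+t\beta^{-1}p$, where $\lambda(p)=\frac12$. By (3), $\lambda(c(t))=\frac12+ts$. The equation $Lx=u-c(t)$ for the zeros in a slice is solvable exactly when
$$\lambda(u)=\tfrac12+ts,$$
and then its solutions form a core.

If $s=0$, there are no zeros. No orbit is marked either, since $\beta$ preserves the finite levels.

If $s\neq0$, then by (3) the levels along an orbit run once through a residue class modulo $s$. So every orbit is infinite, hence marked, and exactly one of its elements has level between $\frac12$ and $\frac12+s$. Thus each $Z_Q(F)$ is one core, with $0<t<1$. It is cut out transversally, since $\partial F/\partial x$ has image $U=\ker\lambda$ and $\lambda(\partial F/\partial t)=s\ne0$.

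**Case 4: $B=S^1$, $r=1$, $a=-1$.** By (3), $\beta$ preserves the hyperplane $H=\lambda^{-1}(s/2)$ and exchanges its two sides. So the marked orbits are the odd cycles of $\beta$ on the finite set
$$\Sigma=(H\cap\mathbb Z^n)/L\mathbb Z^m,$$
which is empty if $s$ is odd.

Colour each cycle $g,\beta g,\dots,\beta^{\ell-1}g$ in $\Sigma$ alternately, by $h(\beta^ig)=(-1)^i/4$ for $0\le i<\ell$. Then:

> $(\ast)$ The functions $h$ and $h\circ\beta$ agree at exactly one point of each odd cycle, and at no point of an even cycle.

Extend $h$ to a smooth function from the torus $H/L\mathbb Z^m$ to $[-\frac14,\frac14]$ that is constant near each point of $\Sigma$. Regard it as a periodic function on $H$. Pick $p\in H$ and $e\in\mathbb R^n$ with $\lambda(e)=1$, and put
$$y=y(x,t)=Lx+(1-t)p+t\beta^{-1}p,\qquad e_t=(1-t)e-tA^{-1}e.$$
Then $y\in H$ and $\lambda(e_t)=1$. Define
$$\boxed{\,F(x,t)=y+\bigl((1-t)\,h(y)-t\,h(\beta y)\bigr)\,e_t\,}\tag{6}$$

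*Admissibility.* The map $y$ has the form (5), and both $h$ and $h\circ\beta$ are $L\mathbb Z^m$-periodic. So (1) holds. For (2), write $y_1=y(x,1)$, so that $y(A_Mx,0)=\beta y_1$. Then
$$\beta(F(x,1))=\beta\bigl(y_1+h(\beta y_1)A^{-1}e\bigr)=\beta y_1+h(\beta y_1)\,e=F(A_Mx,0).$$

*Zeros.* Let $\delta$ be the coefficient of $e_t$ in (6). Then $\lambda(F)=s/2+\delta$ and $|\delta|\le\frac14$, so $\lambda(F)$ can be an integer only when $\delta=0$. Hence, for $u\in\mathbb Z^n$, the equation $F(x,t)=u$ means that $\delta=0$ and $y=u$. Since $h=\pm\frac14$ on $\Sigma$, this is equivalent to
$$u\in H,\qquad h(u)=h(\beta u),\qquad t=\tfrac12,\qquad y(x,\tfrac12)=u.$$
For $u\in H$ the last equation defines a core. By $(\ast)$, the zero set consists of exactly one core for each odd cycle.

*Transversality.* Near a zero we have $F=y\pm\frac14(1-2t)e_t$. So $\partial F/\partial x$ has image $U$, and $\lambda(\partial F/\partial t)=\mp\frac12\neq0$. ∎

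## 4. Proof of the theorem

Let $F$ be the map of Proposition 2.

**(a)** After a homotopy, $f_2$ is smooth. Then $(\bar F+f_2,f_2)$ is a transverse pair homotopic to $(f_1,f_2)$. By (X3), its path space is homotopy equivalent to $X$, with $C_Q$ corresponding to $Z_Q(F)$. The components of $X$ correspond to the orbits of $\beta$. So Proposition 2 and (N1) give (a) for this pair, and (N2) gives it for $(f_1,f_2)$. In particular $\mathrm N_B=\nu$.

**(b)** The compact manifold $Z(F)$ has exactly $\nu$ components. For every admissible $F'$, Lemma 1 shows that $Z(F')$ meets each of the $\nu$ marked components of $X$. Hence $\nu=\mathrm{MCC}_B\le\mathrm{MC}_B$. If $\nu=0$ or $d=0$, then $Z(F)$ consists of $\nu$ points, so $\mathrm{MC}_B=\nu$. Otherwise $Z(F)$ is a nonempty manifold of dimension $d>0$, and Lemma 1 gives $\mathrm{MC}_B=\infty$.

**(c), (d)** It remains to count orbits. If $r=0$, then $G$ is finite and every orbit is marked. If $r>\operatorname{rank}\pi_1B$, no orbit is marked. For simply connected $B$ the orbits are the points of $G$. Their number is $|\det(u_1,\dots,u_n)|$ if $r=0$; if $r>0$, it is infinite and the determinant vanishes. This leaves $B=S^1$ with $r=1$.

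*Suppose $a=1$ and $s\ne0$.* Every orbit is infinite and meets the union of the levels $1,\dots,|s|$ exactly once. So $\nu=\nu_\infty=\#\mathrm R_B=|s|\,|K|$. This number is the index of $\mathbb Zv+L\mathbb Z^m$ in $\mathbb Z^n$, which is $|\det(v,w_1,\dots,w_{n-1})|$.

*Suppose $a=1$ and $s=0$.* Then $v\in U$, so the determinant vanishes. Every orbit lies in one level, so $\nu=\nu_\infty=0$ and $\#\mathrm R_B=\infty$. Take $g\in G$ of level $1$. Since $Ag-g\in K$, the element $|K|g$ is fixed by $A$. Translation by this element therefore commutes with $\beta$, and it shifts the levels. So each orbit length that occurs does so infinitely often, and $\nu'_{\rm odd}=\nu'_{\rm even}=0$.

*Suppose $a=-1$.* Then $\beta$ exchanges the levels $i$ and $s-i$. So all orbits are finite, infinitely many are even, and the odd ones lie in level $s/2$. Hence $\#\mathrm R_B=\infty$, $\nu'_{\rm even}=\nu_\infty=0$, and $\nu=\nu_{\rm odd}=\nu'_{\rm odd}$. If $s$ is odd, there is no level $s/2$, so $\nu=0$. Changing the lift by $w\in\mathbb Z^n$ changes $s$ to $s+2\lambda(w)$. So if $s$ is even we can arrange $s=0$, that is, $v\in U$. Level $s/2$ is then $K$. ∎
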